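\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Bf}{\mathcal{B}}
\newcommand{\Tf}{\mathcal{T}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Densities of L\'evy functionals: a short proof]
{A short proof of the saddle point asymptotics for densities of
L\'evy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Knopova--Kulik theorem on the exact
asymptotics of the density of a L\'evy driven stochastic integral. It
consists of a change of measure, one Taylor inequality, and one
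elementary integral. It is also shown that (a) the first of the four
original hypotheses is redundant; (b) the relative error admits an
explicit bound; (c) a uniformity property of the saddle point, used
tacitly in the original proof, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem
of Knopova and Kulik \cite[Theorem 2.1]{KK11}. We first explain the idea.

Let $Z$ be a centered L\'evy process with all exponential moments, let
$f$ be a deterministic kernel, and let
\begin{equation}\label{Y}
Y_t=\int_I f(t,s)\,dZ_s,\qquad \Lambda_t(\xi)=\ln Ee^{\xi Y_t}.
\end{equation}
For $x\geq0$ define the \emph{saddle point} $\xi=\xi(t,x)$ by
$\Lambda_t'(\xi)=x$, and put
\begin{equation}\label{DK}
D(t,x)=\Lambda_t(\xi)-x\xi,\qquad K(t,x)=\Lambda_t''(\xi).
\end{equation}
The theorem says that, under four conditions $(H_1)$--$(H_4)$, the
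density $p_t(x)$ of $Y_t$ is asymptotically equivalent to
$e^{D}/\sqrt{2\pi K}$.

Reweight the law of $Y_t$ by the factor $e^{\xi y-\Lambda_t(\xi)}$. The
new law has mean $x$ and variance $K$, and its density at $x$ equals
$e^{-D}p_t(x)$. So one has to show that the integral of its centered
characteristic function is asymptotically the Gaussian one. We cut this
integral at a single frequency $\beta$. Beyond $\beta$, the Cram\'er type
condition $(H_4)$ bounds the characteristic function by $e^{-N}$ with an
explicit $N$. But an infinitely divisible law of variance $K$ has
characteristic function at least $e^{-K\beta^2/2}$ in modulus at the
point $\beta$. Therefore
\begin{equation}\label{idea}
K\beta^2\geq 2N.
\end{equation}
In other words, the estimate that removes the high frequencies also
forces the interval $[-\beta,\beta]$ to be long on the Gaussian scale.
Both parts of the integral are thus governed by the one number $N$, and
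$(H_2)$ makes this number large. Condition $(H_1)$ is never needed.

The proof in \cite{KK11} moves the contour of integration, expands the
real and imaginary parts of the exponent separately, constructs an
intermediate scale from $(H_1)$, and estimates three integrals. The
theorem was generalized to $\R^n$ in \cite{Kn11}. A variant for truncated
exponents is stated in \cite{KK}, with a reference to the same proof. We
know of no other proof in the generality of \cite{KK11}. The argument
below needs no contour, no separate treatment of the phase, no
intermediate scale, and no middle integral. We keep two ideas from
\cite{KK11}: the cutoff is built from the ratio of the second and fourth
cumulants, and $(H_3)$ and $(H_4)$ are used jointly beyond it.

The remaining tools are classical. The change of measure is due to
Esscher \cite{Es32} and Cram\'er \cite{Cr38}. For its use in density
asymptotics see Daniels \cite{Da54}, Barndorff-Nielsen and Kl\"uppelberg
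\cite{BK99} and, for subordinators, Doney and Rivero \cite{DR}; related
results for general sequences of random variables are in Chaganty and
Sethuraman \cite{CS93}. Taking both the limit and the majorant from one
Taylor inequality is familiar from the proof of the Berry--Esseen theorem
\cite[Chapter XVI]{Fe71}. Grzywny, Le\.zaj and Trojan
\cite[Theorem 3.3]{GLT} rescale and majorize the saddle point integral
for subordinators under a scaling condition. None of the limit theorems
of these works is used here.

The paper is organized as follows. Section \ref{s2} contains the theorem
and its complete proof. Section \ref{s3} concerns a defect in the
original formulation. In \cite{KK11} the hypotheses are imposed as
$\theta(t)+\xi\to\infty$, where $\theta$ is a scaling function, the
conclusion is stated as $\theta(t)+x\to\infty$, and the proof identifies
the two regimes. We check that this is legitimate in all the applications
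made in \cite{KK11}, and show by an example that otherwise the statement
can fail. In Section \ref{s4} we estimate the relative error.

\section{The main result}\label{s2}

\subsection{Preliminaries}
The setting is that of \cite{KK11}. Write $\R^+=[0,\infty)$. The L\'evy
process $Z$, two-sided if necessary, is centered and has no Gaussian
part. Its L\'evy measure $\mu$ satisfies $\mu(\R^+)>0$ and
$\int_{|u|\geq1}e^{cu}\mu(du)<\infty$ for all $c\in\R$. The set
$I\subset\R$ is an interval. For each $t$ in a set $\TT\subset\R$, the
function $f(t,\cdot)$ is bounded, belongs to $L^2(I)$, and is positive on
a set of positive measure.

Let $\nu_t$ be the image of $\mu(du)\,ds$ under $(s,u)\mapsto f(t,s)u$,
restricted to $\R\setminus\{0\}$. The assumptions give $\nu_t(\R^+)>0$
and $\int v^2e^{c|v|}\nu_t(dv)<\infty$ for all $c$. We have
\begin{equation}\label{LK}
Ee^{wY_t}=e^{\Lambda_t(w)},\qquad
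\Lambda_t(w)=\int_\R(e^{wv}-1-wv)\,\nu_t(dv),\qquad w\in\mathbb{C}.
\end{equation}
For imaginary $w$ this is the L\'evy--Khinchin formula for the integral
\eqref{Y}, see \cite[Theorem 2.7]{RR89}. The L\'evy--Khinchin formula
stays valid on every line $\re w=c$ such that
$\int_{|v|>1}e^{cv}\nu_t(dv)<\infty$ \cite[Theorem 25.17]{Sa99}, hence
here on all of $\mathbb{C}$. Put
$$
\Mf_k(t,\xi)=\int_\R v^ke^{\xi v}\nu_t(dv),\quad k\geq 2,\qquad
\Theta(t,z,A)=\int_A(1-\cos zv)\,\nu_t(dv).
$$
Since $\Lambda_t'(0)=0$, $\Lambda_t''=\Mf_2>0$ and
$\Lambda_t'(+\infty)=+\infty$, every $x\geq0$ has a unique saddle point
$\xi(t,x)\geq0$. Thus \eqref{DK} makes sense.

Fix a set $\Af\subset\TT\times\R^+$. Let $\Tf$ be its projection to
$\TT$, and let $\Bf=\{(t,\xi(t,x)):(t,x)\in\Af\}$. Fix also functions
$\theta,\chi:\Tf\to(0,\infty)$ such that
\begin{equation}\label{scal}
\inf_{\Tf}\theta>0,\qquad
\inf\{\chi(t):\theta(t)\leq c\}>0\quad\text{for every }c>0.
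\end{equation}
The notation $g\ll h$ means $g/h\to0$, and $g\sim h$ means $g/h\to1$.

\subsection{Formulation and discussion}
The conditions of \cite{KK11} are the following.

\smallskip
$(H_1)$ As $\theta(t)+\xi\to\infty$ in $\Bf$, \
$\Mf_4(t,\xi)\ll\Mf_2^2(t,\xi)$.

\smallskip
$(H_2)$ As $\theta(t)+\xi\to\infty$ in $\Bf$,
$$
\ln\left(\frac{\Mf_4(t,\xi)}{\chi^2(t)\Mf_2(t,\xi)}\vee1\right)
+\ln\Big(\big(\ln\Mf_2(t,\xi)\big)\vee1\Big)\ll\ln\theta(t)+\chi(t)\xi.
$$

$(H_3)$ For some $R,\delta>0$ and all $t\in\Tf$, $|z|>R$,
$$
\Theta(t,z,\R^+)\geq(1+\delta)\ln|z|.
$$

$(H_4)$ For some $r>0$ and all $t\in\Tf$, $\eps>0$,
$$
\inf_{|z|>\eps}\Theta\big(t,z,[r\chi(t),\infty)\big)\geq
\theta(t)\big((\eps\chi(t))^2\wedge1\big).
$$

By continuity, the bound in $(H_4)$ also holds for $|z|=\eps$. The
conditions are preserved when $R$ is increased or $r$ is decreased, so we
always take $R\geq1$ and $r\leq1$.

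\begin{theorem}\label{main}
Let $(H_2)$--$(H_4)$ hold. Then each $Y_t$, $t\in\Tf$, has a bounded
continuous density $p_t$, and
\begin{equation}\label{answ}
p_t(x)\sim\frac{e^{D(t,x)}}{\sqrt{2\pi K(t,x)}},\qquad (t,x)\in\Af,
\end{equation}
as $\theta(t)+\xi(t,x)\to\infty$. In particular, \eqref{answ} holds as
$\theta(t)+x\to\infty$ whenever, on $\Af$,
\begin{equation}\label{U}
\theta(t)+x\to\infty\quad\text{implies}\quad\theta(t)+\xi(t,x)\to\infty.
\end{equation}
\end{theorem}

\begin{rem}\textit{(On the limit regime).}
Property \eqref{U} is not listed in \cite[Theorem 2.1]{KK11}, but it is
used in Steps 2 and 5 of the proof there. It holds automatically for
fixed $t$ and for the self-similar kernels of \cite{KK11}
(Proposition \ref{pU}), and without it the assertion for
$\theta(t)+x\to\infty$ is false (Example \ref{ex}). One may instead
repair the statement by reading $(H_1)$ and $(H_2)$ as
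$\theta(t)+x\to\infty$. Our proof gives that version too, with no extra
assumption (Proposition \ref{pseq}).
\end{rem}

\begin{rem}\textit{(On condition $(H_1)$).}
The proof shows that $(H_1)$ follows from $(H_2)$ and $(H_4)$. Indeed,
\eqref{betaN}, \eqref{key} and \eqref{Nlarge} below give
$\Mf_4/\Mf_2^2\leq1/(K\beta^2)\leq1/(2N)\to0$.
\end{rem}

\subsection{Proof}
For $(t,x)\in\Af$ we take $\xi=\xi(t,x)$ and omit the arguments of
$K,D,\Mf_4,\theta,\chi$. We have to show that
$$
\rho(t,x):=\sqrt{2\pi K}\,e^{-D}p_t(x)\to1.
$$
Since $x=\Lambda_t'(\xi)$,
$$
\psi(z):=\Lambda_t(\xi+iz)-\Lambda_t(\xi)-izx
=\int_\R(e^{izv}-1-izv)\,e^{\xi v}\nu_t(dv).
$$
Since $\xi\geq0$, for every $q\geq0$
\begin{equation}\label{re}
-\re\psi(z)=\int_\R(1-\cos zv)\,e^{\xi v}\nu_t(dv)
\geq e^{q\xi}\,\Theta\big(t,z,[q,\infty)\big).
\end{equation}

\textit{Step 1: changing the measure.}
By \eqref{re} with $q=0$ and $(H_3)$,
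\begin{equation}\label{far}
|e^{\psi(z)}|\leq(R/|z|)^{1+\delta},\qquad z\neq0;
\end{equation}
for $|z|\leq R$ this is trivial. The same bound with $\xi=0$ shows that
$Y_t$ has an integrable characteristic function, and hence a bounded
continuous density $p_t$. By \eqref{LK}, $e^\psi$ is the characteristic
function of the continuous probability density
$y\mapsto e^{\xi(x+y)-\Lambda_t(\xi)}p_t(x+y)$. Fourier inversion at
$y=0$ gives
\begin{equation}\label{inv}
\rho(t,x)=\sqrt{\frac K{2\pi}}\int_\R e^{\psi(z)}\,dz.
\end{equation}

\textit{Step 2: choosing the cutoff.} Put
\begin{equation}\label{betaN}
\beta=\sqrt{K/\Mf_4}\wedge\chi^{-1},\qquad
N=\theta e^{r\chi\xi}(\beta\chi)^2.
\end{equation}
By \eqref{re} with $q=r\chi$, condition $(H_4)$ with $\eps=\beta$, and
the inequality $1-\cos u\leq u^2/2$,
\begin{equation}\label{key}
N\leq-\re\psi(z)\leq Kz^2/2,\qquad|z|\geq\beta.
\end{equation}
Now let $\theta+\xi\to\infty$. Then $L:=\ln\theta+\chi\xi\to\infty$,
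because by \eqref{scal} an upper bound on $L$ bounds first $\theta$ and
then $\xi$. The left hand side of $(H_2)$ equals
$-2\ln(\beta\chi)+\ln((\ln K)\vee1)$, so
\begin{equation}\label{Nlarge}
\ln\frac N{(\ln K)\vee1}=\ln\theta+r\chi\xi-o(L)
\geq rL+(1-r)\ln\inf_\Tf\theta-o(L)\to\infty.
\end{equation}
Taking $z=\beta$ in \eqref{key}, we get
$b:=\beta\sqrt K\geq\sqrt{2N}\to\infty$.

\textit{Step 3: passing to the limit.}
Let $a=\delta/(1+\delta)$. By \eqref{far}, \eqref{key} and
\eqref{Nlarge},
\begin{equation}\label{tail}
\sqrt K\int_{|z|>\beta}|e^{\psi(z)}|\,dz
\leq\sqrt K\int_\R e^{-N}\wedge\Big(\frac R{|z|}\Big)^{1+\delta}dz
=\frac{2R}a\sqrt K\,e^{-aN}\to0.
\end{equation}
Next, $|e^{iu}-1-iu+u^2/2|\leq|u|^3/6$, and the Cauchy--Schwarz
inequality gives
$\int|v|^3e^{\xi v}\nu_t(dv)\leq\sqrt{K\Mf_4}\leq K/\beta$. Hence
\begin{equation}\label{taylor}
\Big|\psi\big(y/\sqrt K\big)+\frac{y^2}2\Big|\leq\frac{|y|^3}{6b},
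\qquad y\in\R.
\end{equation}
So $e^{\psi(y/\sqrt K)}$ tends to $e^{-y^2/2}$ for each $y$, and its
modulus is at most $e^{-y^2/3}$ for $|y|\leq b$. By dominated
convergence,
$$
\sqrt K\int_{|z|\leq\beta}e^{\psi(z)}\,dz
=\int_{-b}^{b}e^{\psi(y/\sqrt K)}\,dy\to\sqrt{2\pi}.
$$
Together with \eqref{inv} and \eqref{tail}, this gives $\rho(t,x)\to1$.
\hfill$\Box$

\section{The limit regime: sufficient conditions and an example}\label{s3}

\subsection{Sufficient conditions}
In \cite{KK11} the theorem is applied in two settings. Property \eqref{U}
holds in both.

\begin{prop}\label{pU}
Property \eqref{U} holds in each of the following cases:
\begin{enumerate}
\item $\Tf$ consists of one point;
\item $I=\R$, $f(t,s)=\chi(t)f_0(s/\theta(t))$, and $\chi$ is bounded on
every set $\{t\in\Tf:\theta(t)\leq c\}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\theta(t)+\xi(t,x)\leq c$, then $x\leq\Lambda_t'(c)$. So it suffices
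to bound $\Lambda_t'(c)$ on $\{t:\theta(t)\leq c\}$. In case (1) there is
nothing to prove. In case (2),
$\Lambda_t'(c)=\theta(t)\chi(t)\Lambda'(c\chi(t))$, where $\Lambda$
corresponds to the kernel $f_0$, and all three factors are bounded.
\end{proof}

In \cite[Section 4]{KK11} one has $\Tf=[t_0,\infty)$ with $t_0>0$, the
function $\chi$ is locally bounded, and $\theta(t)\to\infty$ as
$t\to\infty$. Thus case (2) applies. It includes the L\'evy process
itself and the fractional L\'evy motion with Hurst index $H>1/2$.

If the hypotheses and the conclusion are read in the same regime, then
\eqref{U} is not needed, whatever that regime is.

\begin{prop}\label{pseq}
Assume $(H_3)$ and $(H_4)$. Then \eqref{answ} holds along every sequence
in $\Af$ along which the relations in $(H_1)$ and $(H_2)$ hold with
$\xi=\xi(t,x)$.
\end{prop}

\begin{proof}
The proof of Theorem \ref{main} applies once we know that $L\to\infty$.
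Suppose that $L$ is bounded along a subsequence. Then $K$ is bounded by
$(H_2)$, and $\theta,\chi$ are bounded away from zero by \eqref{scal}.
Condition $(H_4)$ with $\eps=1/\chi$ gives
$2\nu_t([r\chi,\infty))\geq\theta$. Hence
$\Mf_4\geq(r\chi)^4\theta/2$ is bounded away from zero, which contradicts
$\Mf_4\ll K^2$.
\end{proof}

\subsection{An example}
Conditions $(H_1)$--$(H_4)$ alone do not imply \eqref{answ} as
$\theta(t)+x\to\infty$. The reason is that multiplying a random variable
by a large constant makes $x$ large without changing $\rho$.

\begin{exa}\label{ex}
Let $\mu(du)=hu^{-2}\mathbf 1_{\{0<|u|\leq1\}}du$ with $h=1/100$. Take
$f(t,s)=t\mathbf 1_{[0,1]}(s)$, so that $Y_t=tZ_1$, and
$\Af=[1,\infty)\times\R^+$. Let $\chi(t)=t$, and let $\theta$ be a
constant $\theta_0$, chosen below.

We have $\Mf_k(t,\xi)=t^km_k(t\xi)$ with
$m_k(\zeta)=\int u^ke^{\zeta u}\mu(du)$. For $\zeta\geq0$,
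$m_4(\zeta)\leq m_2(\zeta)\leq e^\zeta$, and $m_2(\zeta)\to\infty$ as
$\zeta\to\infty$. Hence $\Mf_4/\Mf_2^2\leq1/m_2(t\xi)$, and for
$\xi\geq1$ the left hand side of $(H_2)$ is at most $\ln(3t\xi)$. Since
$\theta+\xi\to\infty$ forces $t\xi\to\infty$, conditions $(H_1)$ and
$(H_2)$ hold. Condition $(H_3)$ holds because, for some $c>0$,
$$
\Theta(t,z,\R^+)=ht|z|\int_0^{t|z|}\frac{1-\cos w}{w^2}\,dw\geq c|z|,
\qquad|z|\geq1.
$$
Finally, $\Theta(t,z,[t/2,\infty))=g(tz)$, where
$g(w)=h\int_{1/2}^1(1-\cos wu)u^{-2}du$. This function is continuous and
is positive for $w\neq0$. It satisfies $g(w)\sim hw^2/4$ as $w\to0$, and
$g(w)\to h$ as $|w|\to\infty$ by the Riemann--Lebesgue lemma. So
$g(w)\geq\theta_0(w^2\wedge1)$ for some $\theta_0>0$, which gives $(H_4)$
with $r=1/2$.

On the other hand, $D(1,0)=0$ and $K(1,0)=2h$. The measure $\mu$ is
symmetric and $\int(1-\cos zu)\mu(du)\leq\pi h|z|$, so by \eqref{inv}
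$$
\rho(1,0)\geq\sqrt{\frac h\pi}\int_\R e^{-\pi h|z|}\,dz
=\frac2{\pi^{3/2}\sqrt h}>3.
$$
By continuity, $\rho(1,y)>3$ for some $y>0$. By scaling,
$\rho(t,ty)=\rho(1,y)$ for all $t\geq1$. Thus \eqref{answ} fails along
$x=ty\to\infty$.
\end{exa}

\section{Explicit estimate for the relative error}\label{s4}

Condition $(H_2)$ entered the proof only through \eqref{Nlarge}. Without
it the same argument gives an inequality valid at every point of $\Af$.

\begin{prop}\label{perr}
Assume $(H_3)$ with $R\geq1$, and $(H_4)$. Let $N$ be given by
\eqref{betaN}, and let $a=\delta/(1+\delta)$. Then for all $(t,x)\in\Af$
$$
\Big|\sqrt{2\pi K}\,e^{-D}p_t(x)-1\Big|
\leq\frac2N+\frac Ra\sqrt K\,e^{-aN}.
$$
\end{prop}

\begin{proof}
Since $\rho$ is real, we may replace $e^\psi$ in \eqref{inv} by its real
part. By the bound in \eqref{tail}, the region $|z|>\beta$ contributes at
most the second term. For $|y|\leq b$ write
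$\psi(y/\sqrt K)=-y^2/2+U+iV$ with $U,V$ real. Then
$|V|\leq|y|^3/(6b)$ by \eqref{taylor}. From
$0\leq\cos u-1+u^2/2\leq u^4/24$ and $\Mf_4/K^2\leq b^{-2}$ we get
$0\leq U\leq y^4/(24b^2)\leq y^2/6$. As
$|e^U\cos V-1|\leq e^U(U+V^2/2)$, it follows that
$$
\frac1{\sqrt{2\pi}}\int_{-b}^b
\Big|\re e^{\psi(y/\sqrt K)}-e^{-y^2/2}\Big|\,dy
\leq\frac1{b^2\sqrt{2\pi}}\int_\R
\Big(\frac{y^4}{24}+\frac{y^6}{72}\Big)e^{-y^2/3}\,dy.
$$
The right hand side equals $\frac7{16}(3/2)^{5/2}b^{-2}<2b^{-2}$. The
standard normal law has mass at most $b^{-2}$ outside $[-b,b]$. These two
errors add up to at most $3b^{-2}$, and $3b^{-2}\leq2/N$ by \eqref{key}
with $z=\beta$.
\end{proof}

\begin{thebibliography}{KK11}

\bibitem[BK99]{BK99} O. E. Barndorff-Nielsen, C. Kl\"uppelberg. Tail
exactness of multivariate saddlepoint approximations. \emph{Scand. J.
Statist.} 26 (1999), 253--264.

\bibitem[CS93]{CS93} N. R. Chaganty, J. Sethuraman. Strong large
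deviation and local limit theorems. \emph{Ann. Probab.} 21 (1993),
1671--1690.

\bibitem[Cr38]{Cr38} H. Cram\'er. Sur un nouveau th\'eor\`eme-limite de
la th\'eorie des probabilit\'es. \emph{Actualit\'es Sci. Indust.} 736
(1938), 5--23.

\bibitem[Da54]{Da54} H. E. Daniels. Saddlepoint approximations in
statistics. \emph{Ann. Math. Statist.} 25 (1954), 631--650.

\bibitem[DR]{DR} R. A. Doney, V. Rivero. Asymptotic behaviour of first
passage time distributions for subordinators. arXiv:1306.1503.

\bibitem[Es32]{Es32} F. Esscher. On the probability function in the
collective theory of risk. \emph{Skand. Aktuarietidskr.} 15 (1932),
175--195.

\bibitem[Fe71]{Fe71} W. Feller. \emph{An Introduction to Probability
Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem[GLT]{GLT} T. Grzywny, \L. Le\.zaj, B. Trojan. Transition
densities of subordinators of positive order. arXiv:1812.06793.

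\bibitem[Kn11]{Kn11} V. Knopova. Asymptotic behaviour of the distribution
density of some L\'evy functionals in $\R^n$. \emph{Theory Stoch.
Process.} 17(33) (2011), no. 2, 35--54.

\bibitem[KK11]{KK11} V. Knopova, A. Kulik. Exact asymptotic for
distribution densities of L\'evy functionals. \emph{Electron. J. Probab.}
16 (2011), 1394--1433. arXiv:0911.4683.

\bibitem[KK]{KK} V. Knopova, A. Kulik. Asymptotic behaviour of the
distribution density of the fractional L\'evy motion. arXiv:1112.0497.

\bibitem[RR89]{RR89} B. S. Rajput, J. Rosi\'nski. Spectral
representations of infinitely divisible processes. \emph{Probab. Theory
Related Fields} 82 (1989), 451--487.

\bibitem[Sa99]{Sa99} K. Sato. \emph{L\'evy Processes and Infinitely
Divisible Distributions}. Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
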